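\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ran}{\operatorname{ran}}
\begin{document}

\title{Derivation of the Ising braiding matrix, with its abelian phase,
from spin operators in the Kitaev-type honeycomb models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The vortices of a Kitaev-type honeycomb model with odd Chern number $\nu$ are expected to be Ising anyons. Their zero modes fix the braiding matrix only up to a phase, which is normally taken from conformal field theory. We construct unitary spin operators that create, move and fuse the vortices. We prove that, for any even number of vortices, they generate the braid group representation $B_k=e^{i\pi\nu/8}\exp(\frac{\pi}{4}\gamma_k\gamma_{k+1})$, with an error exponentially small in the vortex separation. The proof uses neither a conserved charge nor an edge theory. For even $\nu$ it gives the exchange phase $e^{i\pi\nu/8}$, so it covers vortex exchange in all of Kitaev's sixteen classes. An exchange with error $\varepsilon$ takes $\mathcal O(\log^5(1/\varepsilon))$ one- and two-spin gates.
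\end{abstract}

\maketitle

\noindent{\it Introduction }
Kitaev's honeycomb model is the standard example of a solvable spin system with a chiral nonabelian phase \cite{kitaev}. It reduces to free Majorana fermions in a static $Z_2$ gauge field. When these fermions are gapped, with Chern number $\nu$, the anyons are predicted to depend on $\nu$ modulo 16. The A phase has $\nu=0$. The gapped B phase has $\nu=\pm1$, and its vortices should be Ising anyons. Their zero modes give the exchange matrix up to a phase \cite{rg,ivanov}. Kitaev fixed this phase using the consistency conditions of anyon theories and the conformal field theory of the edge.

To carry out an exchange one needs operators written in the spins. Yu and Si \cite{ys} moved the vortices with bare Pauli matrices and read braiding phases from identities such as $\sigma^y\sigma^z\sigma^x=i$. Such an identity holds in every state, so it cannot detect $\nu$, and they took the factor $e^{-i\pi/8}$ from the Pfaffian wave function. A bare Pauli matrix also excites fermions. Operators that avoid this were found perturbatively in the A phase \cite{dsv}. In the B phase, hopping amplitudes \cite{cv} and Berry matrices \cite{lp,bv} have been computed numerically, and Ref.~\cite{bv} observed exponential convergence for four vortices.

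Proofs exist in neighbouring settings. With a conserved charge, flux statistics follows from the Hall conductance \cite{ks,bbdf}. Bachmann, Goller and Porta recently obtained the abelian commutator of flux loops in an interacting gauged Chern insulator, which has $\nu=2$ \cite{bgp}. Sopenko used the exchange of parity fluxes to define a $Z_{16}$ index of ungauged invertible fermionic states, which distinguishes the free-fermion values of $\nu$ modulo 16 \cite{sopenko}. Nonabelian braiding has been established for the nonchiral Levin-Wen models \cite{bk}. We know of no proof of the braiding matrix of the chiral spin model with its phase included. Taking two copies supplies a conserved charge, but fixes only the square of the phase. The missing sign is the difference between $\nu$ and $\nu+8$.

In this paper we give such a proof. We build vortex strings from the number operator of the Bogoliubov quasiparticles, in place of the dressed charge of Refs.~\cite{ks,bbdf}. An exchange on a three-leg junction \cite{lw,kitaev,kl} then becomes the commutator of two strings. Their ends give the nonabelian matrix, the centre of the junction gives $e^{i\pi\nu/8}$, and a norm inequality fixes the sign.

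\medskip
\noindent{\it Model and ground state }
Let $K_{jk}=\sigma_j^\alpha\sigma_k^\alpha$ on an $\alpha$-link of the infinite honeycomb lattice, and let $W_p$ be the plaquette operators. We take $H$ to be any translation-invariant, finite-range Hermitian sum of products of the $K_{jk}$ along open paths. The coefficients may depend on nearby $W_p$. This includes Kitaev's model with its three-spin term and the model of Ref.~\cite{ys}. The unit of length is the distance between adjacent plaquettes.

Following Ref.~\cite{kitaev}, write $\sigma_j^\alpha=ib_j^\alpha c_j$, $u_{jk}=ib_j^\alpha b_k^\alpha$ and $D_j=b_j^xb_j^yb_j^zc_j$. Then $K_{jk}=-iu_{jk}c_jc_k$, and in a gauge field $u$
\begin{equation}
H=\tfrac14\sum_{jk}(h_u)_{jk}c_jc_k ,
\end{equation}
with $h_u$ imaginary and antisymmetric. We describe a field by the links on which it differs from the uniform vortex-free field, and $uv$ denotes the field with both sets of flips. For a set $S$ of sites, let $\chi_S$ be its indicator and $s_S=1-2\chi_S$. For finite $S$, the operator $D_S=\prod_{j\in S}D_j$ flips the links leaving $S$ and acts as $s_S$ on the $c_j$. Physical states are Fock vectors modulo the identification $D_S=1$. Two finite fields with the same vortices differ by exactly one $D_S$, so we may compute in either.

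We assume that the vortex-free matrix $h$ has a gap at zero. Let $P$ project on its negative spectrum, so that $\bar P=1-P$, and put $J=i(P-\bar P)$ and $c(v)=\sum_jv_jc_j$. The vortex-free ground state is annihilated by $c(v)$ for $v\in\ran P$. It has covariance $J$, meaning $\langle c_jc_k\rangle=\delta_{jk}+iJ_{jk}$.

For a real antisymmetric trace-class matrix $a$, put $q(a)=\frac14\sum a_{jk}c_jc_k$. Then
\begin{equation}
e^{q(a)}c(v)e^{-q(a)}=c(e^av),\qquad \|q(a)\|\le\tfrac14\|a\|_1,\qquad
\langle q(a)\rangle=\tfrac12\tr Pa . \label{q}
\end{equation}
A rotation $O=e^a$ thus has a lift $\hat O=e^{q(a)}$, unique up to sign. If $\det O=-1$ we put $\hat O=c_j\widehat{r_jO}$, where $r_j$ reflects one coordinate $j$.

For a function $f$ on the sites, write $T_f=PfP$. The real-space formulas for the Chern number are (Ref.~\cite{kitaev}, Appendix C)
\begin{equation}
\nu=2\pi i\tr[T_f,T_{f'}]=4\pi i\tr[T_{f_A},T_{f_B}]. \label{chern}
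\end{equation}
Here $f,f'$ are the indicators of $x>0$ and $y>0$ in any right-handed frame, and $f_A,f_B,f_C$ are those of three sectors that partition the plane in counterclockwise order. We may smooth these functions by averaging over discs of a fixed radius $\ell$. Indeed, a change $\delta f$ near one ray changes the trace by $\pm\tr[T_{\delta f},T_{f''}]$, where $f''$ vanishes along that ray. Both products in this commutator are trace class, so its trace is zero.

We call a matrix {\it local} if its entries are $\mathcal O(e^{-\mu|j-k|})$ for some $\mu>0$. It is {\it concentrated on} $S$ if they are $\mathcal O(e^{-\mu|j-k|-\mu\,{\rm dist}(j,S)})$. Products and exponentials of local matrices are local. A Riesz projection of a finite-range matrix is local if its contour stays a fixed distance from the spectrum \cite{ct}. By the resolvent identity, the difference of two such projections is concentrated where the two matrices differ.

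We write $\sim$ for equality up to a matrix concentrated at a point. When the vortices are at distances of order $L$, we write $\approx$ for equality up to $\mathcal O(e^{-\mu L})$. This refers to the trace norm for one-particle matrices and to the operator norm for many-body operators. Powers of $L$ are absorbed by decreasing $\mu$. By (\ref{q}), $O\approx O'$ implies $\hat O\approx\pm\hat O'$.

\medskip
\noindent{\it Excitations }
A field with one vortex is a pure gauge on every disc that avoids the vortex. Hence $h_u$ has the same essential spectrum as $h$, and zero is at most an isolated eigenvalue, of finite multiplicity $d$, with exponentially decaying eigenvectors. Let $P_u$ project on the strictly negative spectrum, and put $J_u=i(P_u-\bar P_u)$.

We first show how to make an approximate intertwiner exact. Let $J',J''$ belong to fields with at most one vortex, with kernels of dimensions $d',d''$. Suppose that $V_0$ is real and local, that $V_0^TV_0\sim1\sim V_0V_0^T$, and that $V_0J'\sim J''V_0$. Put $w_0=P''V_0P'$. Then $V_0\sim w_0+\bar w_0$ and $K=w_0^\dagger w_0-P'\sim0$. Since $K$ is compact, the polar part of $w_0$ is $w_0(1-K/2+KQK)$ with $Q$ bounded, and $KQK\sim0$ by the Cauchy-Schwarz inequality. Vectors in the kernel of $w_0$ obey $v=-Kv$ and so decay exponentially, and likewise for the cokernel. Mapping the smaller of these two spaces isometrically into the larger gives a partial isometry $w:\ran P'\to\ran P''$ that is injective or surjective. Therefore
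\begin{equation}
V=w+\bar w\sim V_0,\qquad VJ'=J''V,\qquad \ind V_0=2\ind w+d'-d''. \label{complete}
\end{equation}

Next we construct the strings. Let $\eta$ be the sign of $\nu$, with $\eta=1$ if $\nu=0$, and define the local real orthogonal matrix
\begin{equation}
U_f=\exp\big[i\pi\eta(T_f-\bar T_f)\big]=\exp\big[\tfrac{\pi\eta}{2}(Jf+fJ)\big].
\end{equation}
It commutes with $J$ and obeys $U_0=1$ and $U_{1-f}=-U_f^{-1}$. By Duhamel's formula, $U_f-U_{f'}$ is concentrated where $f\ne f'$.

Take an oriented straight line through adjacent plaquette centres, and a plaquette $p$ on it. Let $f$ be the smoothed indicator of the half-plane on its right, and let $s$ be $-1$ there and $+1$ on the left. Then $U_f-s$ is concentrated on the line. Let $\chi$ be the indicator of the half-plane behind $p$, and let $J_p$ belong to the field that flips the links crossed by the line ahead of $p$. We end the string at $p$ by setting
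\begin{equation}
V_0=s+\chi(U_f-s)\chi . \label{V0}
\end{equation}
Far behind $p$ we have $V_0=U_f$ and $J_p=J$. Far ahead we have $V_0=s$ and $J_p=sJs$. Far from the line, $V_0=\pm1$ and $J_p=J$. All these hold up to exponentially decaying terms, so (\ref{complete}) applies with $J'=J$ and $J''=J_p$. Since $[\chi,U_f]\sim0$, the index is a trace \cite{ass}. We evaluate its $P$ and $\bar P$ blocks with the identity $\tr(b-e^{-a}be^a)=\tr[a,b]$, valid whenever $[a,b]$ is trace class. By (\ref{chern}),
\begin{equation}
\ind V_0=\tr(\chi-U_f^{-1}\chi U_f)=2\pi i\eta\tr[T_f,T_\chi]=-|\nu|. \label{index}
\end{equation}

Equations (\ref{complete}) and (\ref{index}) recover the known relation $d\equiv\nu \pmod 2$ \cite{kitaev,dns}. If $d>1$, the extra zero modes are accidental. A finitely supported antisymmetric matrix can have any prescribed compression to the kernel. Hence an arbitrarily weak term $\sum_p(1-W_p)Q_p$, with $Q_p$ a finite sum of bond strings, reduces $d$ to 0 or 1. It does not affect the vortex-free sector, and we include it in $H$ if it is needed.

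Until further notice $\nu$ is odd, so a vortex has one real unit zero mode $g$. Then $\ind w\le0$, and the end of a string is an isometry:
\begin{equation}
V^TV=1,\qquad VV^T=1-E,\qquad VJ=J_pV. \label{V}
\end{equation}
The projection $E\sim0$ has rank $|\nu|$ and commutes with $J_p$, and its range contains $g$. Isometries of odd index also represent $\sigma$ in the chiral Ising field theory \cite{ms}, and a Majorana shift along a line occurs in the driven honeycomb model \cite{po}.

Now take an even number $n$ of vortices, at mutual distances of order $L$. Patch the one-vortex resolvents over the Voronoi cells of the vortices, each in a gauge that matches $u$ around its cell. This inverts $z-h_u$ with an exponentially small error whenever $z$ is a fixed distance from the one-vortex spectrum. So the gaps on either side of zero persist, and by locality the projection on the spectrum between them is $\approx\sum_kg_kg_k^T$. We adjust the $g_k$ to an orthonormal basis of its range and put $\gamma_k=c(g_k)$.

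Let $P_u$ project on the spectrum below these $n$ modes, and define $J_u$ as before. The {\it fusion space} is the joint kernel of the $c(v)$ with $v\in\ran P_u$, and $\Pi$ denotes its projection. For a finite field $J_u-J$ is trace class, so this space lies in the Fock space \cite{ss}. It has dimension $2^{n/2}$, and the $\gamma_k$ act irreducibly on it. Its maximally mixed state is Gaussian with covariance $J_u$. Its even half, of dimension $2^{n/2-1}$, is the part reached from the ground state by spin operators.

We now describe how to move a vortex along a path of plaquettes that crosses a set $\Gamma$ of links. Let $u$ be a one-vortex field with its vortex at the start, and let $u'$ be $u$ flipped on $\Gamma$. Let $\Omega$ be a tube around the path, of width proportional to $L$. We require the tube $\Omega^+$ of twice the width to be simply connected and free of other vortices. A {\it mover} is an orthogonal matrix $O$ with
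\begin{equation}
O-1\approx\chi_\Omega(O-1)\chi_\Omega,\qquad OJ_u\approx J_{u'}O,\qquad \det O=(-1)^{|\Gamma|}. \label{mover}
\end{equation}
By compressing to $\Omega$ and taking the polar part, we may assume that $O=1$ outside $\Omega$. Let $b_\Gamma$ be a product of one $b$ from each link of $\Gamma$. Then $m=b_\Gamma\hat O$ is an even unitary supported in $\Omega$. It flips $\Gamma$ and sends $c(v)$ to $c(Ov)$. When other vortices are present, we apply $m$ in a gauge $uv$ with $v$ trivial on $\Omega^+$. Two such gauges differ by a $D_S$ with $S$ containing or missing $\Omega^+$. This $D_S$ commutes with $m$, so $m$ is well defined on physical states.

A mover excites no fermions. To see this, write
\[
OJ_{uv}-J_{u'v}O=(O-1)J_{uv}-J_{u'v}(O-1)+(J_{uv}-J_{u'v}).
\]
By locality, deleting $v$ changes each term on the right by $\approx0$. Hence $OJ_{uv}O^T\approx J_{u'v}$. The number of quasiparticles above the final fusion space is an operator $\ge1-\Pi'$. Its expectation in the state $m\Pi m^\dagger/2^{n/2}$ is at most $\frac12\|OJ_{uv}O^T-J_{u'v}\|_1$. As $\Pi$ and $\Pi'$ have equal rank, and $1+J_u^2=gg^T$, we get
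\begin{equation}
m\Pi\approx\Pi'm,\qquad m\gamma_km^\dagger\approx\pm\gamma_k' . \label{move}
\end{equation}

All ways of moving the vortex agree up to a number. Let $\xi$ be an even element of the algebra of the $c_j$, $j\in\Omega$, with $\|\xi\|\le1$. Then $\Pi\xi\Pi$ is an even polynomial in the $\gamma_k$. Up to $\approx$ it commutes with the $n-1$ modes outside $\Omega$. Averaging over conjugation by these modes removes every nonconstant even monomial. So $\Pi\xi\Pi$ is $\approx$ a number, namely the Gaussian expectation of $\xi$ for the covariance $J_{uv}$.

Now interpolate linearly from $J_{uv}$ to $J_u$. By Wick's theorem, the derivative of the expectation with respect to the entry $jk$ is $\pm i\langle\partial_j\partial_k\xi\rangle$. Here $\partial_j$, half the graded commutator with $c_j$, is a contraction. The total change is thus at most $\sum_{j,k\in\Omega}|(J_{uv}-J_u)_{jk}|$, which is exponentially small. Let $F$ be any even operator of bounded norm in $\Omega$ that takes $u$ to $u'$. Applying the argument to $\xi=m^\dagger F$ gives
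\begin{equation}
\Pi'F\Pi\approx t(F)\,m\Pi,\qquad t(F)=\langle m^\dagger F\rangle_{J_u}. \label{unique}
\end{equation}
The number $t(F)$ does not depend on the other vortices.

For a single link $e$, apply (\ref{complete}) with $V_0=1$, $J'=J_u$ and $J''=J_{u'}$. Now $w$ is unitary, and $O_e=w+\bar w\pm g'g^T$ is a mover for the sign that makes $\det O_e=-1$. Let $e$ be an $\alpha$-link with end $j$, and write $r_jO_e=e^a$ with $a$ a real logarithm. Since $K=e^a-1\sim0$ and $a=K+KQK$ with $Q$ bounded, the entries of $a$ decay exponentially away from $e$. In terms of the spins, the hop across $e$ is therefore
\begin{equation}
M_e=\sigma_j^\alpha\exp\Big[\tfrac14\sum_{k,l}a_{kl}\prod_{\langle rr'\rangle\in k\to l}\big(iu_{rr'}K_{rr'}\big)\Big]. \label{M}
\end{equation}
The product is ordered along a shortest path, and the $u_{rr'}$ are the numbers $\pm1$ of the reference field. The first factor is the operator used in Ref.~\cite{ys}. The second cancels the fermions that it would create.

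\medskip
\noindent{\it Fusion rules }
Take two plaquettes $p_1,p_2$ at distance $L$ on an oriented line. End the string $U_f$ at $p_2$ with the isometry $V$ of (\ref{V}). At $p_1$ use (\ref{V0}) with the half-plane $\chi'$ ahead of $p_1$. This gives a matrix $V_0'$ of index $+|\nu|$. By (\ref{complete}), its completion $V'$ has cokernel spanned by $g_1$ and a $J$-invariant kernel of dimension $|\nu|+1$.

Let $I$ map this kernel isometrically onto $\ran E\oplus\mathbb Rg_1$, taking $J$ to the complex structure $J_{p_2}+g_1g_2^T-g_2g_1^T$. Put
\[
O=s\big[s+\chi\chi'(U_f-s)\chi\chi'+(V-V_0)+(V'-V_0')+I\big].
\]
Apart from $I$, the bracket agrees up to $\approx$ with $V$ away from $p_1$ and its backward ray, and with $V'$ away from $p_2$ and its forward ray. Hence $O$ is $\approx$ orthogonal and is $\approx1$ outside a tube around the segment. It takes $J$ to the covariance of two vortices whose zero modes are paired. If necessary we multiply $O$ by the reflection of the first zero mode, so that $m=b_\Gamma\hat O$ is even.

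Now repeat the proof of (\ref{move}), counting the paired mode among the quasiparticles. It shows that $m$ maps the fusion space of the other $n-2$ vortices onto one eigenspace of $\gamma_1\gamma_2$. On this eigenspace $m^\dagger$ removes the pair and leaves nothing, so we call it the channel $1$. The other eigenspace is its image under $\gamma_1$. Since $m^\dagger\gamma_1m$ is linear in the $c_j$ of the tube, removing the pair there leaves exactly one quasiparticle $\psi$. Finally, a fermion $c(v)$ is absorbed by a vortex through the even operator $\gamma_1c(v)$, and two fermions are removed by a bilinear. Thus spin operators realize
\begin{equation}
\sigma\times\sigma=1+\psi,\qquad \psi\times\sigma=\sigma,\qquad \psi\times\psi=1 .
\end{equation}

\medskip
\noindent{\it Braiding matrix }
For each link $e$ choose, in a translation-invariant way, a finitely supported spin operator $F_e$ that flips the two adjacent $W_p$ and has $t(F_e)\neq0$. Some Pauli string has this property, because $M_e$ is a norm limit of sums of such strings and $|t(M_e)|=1$. Define the hop $\tau_e=\Pi'F_e\Pi/|t(F_e)|$, and use its adjoint for the reverse hop. By (\ref{unique}), $\tau_e$ is $\approx M_e\Pi$ times a fixed phase. One may also take $M_e$ itself as the hop, and then no projection is needed.

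Equations (\ref{move}) and (\ref{unique}) give three relations, each up to $\approx$. A hop followed by its reverse is trivial. Hops of different vortices commute. Three hops counterclockwise around a site $j$ give a phase $e^{i\phi_j}$ that is independent of the other vortices. For a sequence $\beta$ of hops that restores the set of vortex positions, we remove these one-vortex phases by defining
\begin{equation}
\rho(\beta)=e^{-i\sum_jn_j\phi_j}\prod_{e\in\beta}\tau_e , \label{rho}
\end{equation}
where $n_j$ is the total winding number of all the hops around $j$. Then $\rho$ is multiplicative and is unchanged by the three relations. A fixed piecewise linear isotopy of braids, scaled by $L$ and subdivided into cells of bounded size, uses these relations $\mathcal O(L^2)$ times. So, up to $\approx$, $\rho$ depends only on the braid, and it is enough to compute one exchange.

Draw rays $1,2,3$ through adjacent plaquettes from a central one, at $120^\circ$ and in counterclockwise order. Let $p_k$ be the plaquette at distance $L$ on ray $k$. The segment up to $p_k$ is leg $k$, and the field $u_k$ flips the links crossed beyond $p_k$. Let $A$ be the sector between rays 1 and 2, and $B$ the sector between rays 2 and 3. Put two vortices at $p_1,p_2$ and all others beyond radius $5L$. The moves
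\[
p_2\to p_3,\qquad p_1\to p_2,\qquad p_3\to p_1
\]
along the legs exchange the two vortices counterclockwise. Each link is crossed equally often in both directions, so all $n_j$ vanish. We call the resulting operator $R$.

We first construct movers for whole pairs of legs. Let $V_k,E_k,J_k$ be the data (\ref{V}) for ray $k$ oriented outward, and let $\delta_k$ be the corresponding $V-V_0$. Choose real isometries $I_1:\ran E_1\to\ran E_2$ and $I_2:\ran E_2\to\ran E_3$ with $I_kJ_k=J_{k+1}I_k$, extended by zero. Let $\chi$ now be the indicator of the triangle lying behind all three $p_k$. With $U_A=U_{f_A}$ and $U_B=U_{f_B}$ for the smoothed sectors, put
\begin{align}
X&=X_0+I_1,& X_0&=s_A+\chi(U_A-s_A)\chi+\delta_2-\delta_1^T,\nonumber\\
Y&=Y_0+I_2,& Y_0&=s_B+\chi(U_B-s_B)\chi+\delta_3-\delta_2^T.
\end{align}
Cover the plane by the disc $r<L/2$ and by the parts $r>L/8$ of the three $120^\circ$ wedges centred on the rays. Since $U_{1-f}=-U_f^{-1}$, the rows and columns of $X_0$ and $Y_0$ in these zones agree, up to $\approx$, with those of
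\begin{equation}
\begin{array}{c|cccc}
 &\ \text{disc}\ &\ \text{wedge 1}\ &\ \text{wedge 2}\ &\ \text{wedge 3}\\ \hline
X_0&U_A&-V_1^T&V_2&1\\
Y_0&U_B&1&-V_2^T&V_3
\end{array} \label{table}
\end{equation}
This stays true when the zones are thickened by $L/20$, so products can be computed zone by zone.

From (\ref{V}) we find $X_0^TX_0\approx1-E_1$, $X_0X_0^T\approx1-E_2$ and $X_0J_1\approx J_2X_0$. Hence $X$ is $\approx$ orthogonal and $XJ_1\approx J_2X$. The matrix $s_AJ_2s_A$ is the covariance of $u_1$ flipped along legs 1 and 2. After a correction $\approx0$, therefore, $s_AX$ is a mover from $p_1$ to $p_2$ in the field $u_1$. We choose the sign of $I_1$ on the zero mode to make its determinant $+1$. Likewise $s_BY$ is a mover from $p_2$ to $p_3$ in the field $u_2$. Call their unitaries $m_X$ and $m_Y$. In them we take the $b$ operators of legs 1 and 2 on the side of $A$, and those of leg 3 on the side of $B$.

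Keeping these movers fixed, we cut off the sets $A$ and $B$ near radius $3L$, so that each has an even number of sites. Then $X$ and $Y$ are rotations. They have changed only where they act as $s_A$ and $s_B$, so the two products of $x=X-1$ and $y=Y-1$ are unaffected.

For the third move we take $m_Z=(D_Am_YD_Am_X)^{-1}$, the inverse of the one-vortex motion $p_1\to p_2\to p_3$. Its $b$ operators on leg 2 cancel. Its matrix $(s_As_BYX)^{-1}$ is $\approx1$ in wedge 2, because $V_2^TV_2=1$ and $V_2^TE_2=0$. So it is a mover along legs 3 and 1, and it can be used while $p_2$ is occupied.

By (\ref{unique}), the products of hops along the three routes equal these movers times phases $t_X,t_Y,t_Z$ that do not depend on the other vortices. Take a single vortex around $p_1\to p_2\to p_3\to p_1$. The hops cancel in pairs, and the movers cancel by the definition of $m_Z$. Thus $t_Xt_Yt_Z\approx1$.

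For the exchange we start in a gauge equal to $u_1u_2$ within radius $4L$. After $m_Y$, the field around legs 1 and 2 is $u_1$ transformed by $D_B$. Therefore
\[
R\approx m_Z(D_Bm_XD_B)m_Y\,\Pi=(D_Am_X)^{-1}(D_Bm_Y)^{-1}(D_Am_X)(D_Bm_Y)\,\Pi .
\]
Here $D_Am_X$ is $\hat X$ times the product of all $b$ operators in $A$ except those chosen on legs 1 and 2. Similarly, $D_Bm_Y$ is $\hat Y$ times a product of $b$ operators in $B$ and of those chosen on leg 2. These two monomials are even and have no common factor, so they commute. We are left with
\begin{equation}
R\approx\hat X^{-1}\hat Y^{-1}\hat X\hat Y\,\Pi . \label{R}
\end{equation}

We next compute the rotation $G=X^{-1}Y^{-1}XY$. In the disc, $x$ and $y$ are $U_A-1$ and $U_B-1$. In the wedges, (\ref{table}) gives
\begin{equation}
xy\approx V_2^T-V_2+E_2,\qquad yx\approx V_2^T-V_2-I_1-I_2+I_2I_1, \label{xy}
\end{equation}
with $V_2^T-V_2$ restricted to wedge 2. Far from the origin, either one of $U_A,U_B$ is locally 1 or $U_B=-U_A^{-1}$ locally. So $[U_A,U_B]\sim0$, and
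\[
XY-YX\approx[U_A,U_B]+E_2+I_1+I_2-I_2I_1 .
\]
The matrix $(YX)^{-1}$ acts as $-1$ on $\ran E_2$ and as $I_1^TI_2^T$ on $\ran E_3$. With $G_0=U_A^{-1}U_B^{-1}U_AU_B$, it follows that
\begin{equation}
G\approx G_0-E_1-E_2+I_1^T-I_1\approx G_0\exp\big[\tfrac\pi2(I_1^T-I_1)\big]. \label{G}
\end{equation}

The rotation $G$ has two lifts, and we must decide which one occurs in (\ref{R}). We first show that, for a fixed large $\ell$ and all large $L$,
\begin{equation}
\|[x,y]\|<\tfrac32,\qquad \|xy\|\le3,\qquad \|yx\|\le3 . \label{bounds}
\end{equation}
A smoothed indicator has $\|[P,f]\|=\mathcal O(1/\ell)$, so $U_f$ acts on $\ran P$ as multiplication by $e^{i\pi\eta f}$, up to $\mathcal O(1/\ell)$. Hence $\|G_0-1\|=\mathcal O(1/\ell)$. By (\ref{G}), $\|[x,y]\|=\|G-1\|$ is then at most $\sqrt2$, up to an exponentially small error.

In the disc, the products $xy$ and $yx$ have norm at most $2+\mathcal O(1/\ell)$, because $f_A+f_B\le1$ implies $4\sin(\pi f_A/2)\sin(\pi f_B/2)\le2$. The first matrix in (\ref{xy}) has norm at most $1+\sqrt2$, since $V_2$ and $E_2$ have orthogonal ranges. The second maps wedges $(2,1)$ to wedges $(2,3)$ with block norms at most $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, so its norm is at most $(3+\sqrt5)/2<3$.

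To combine the zones, take radial functions with $\zeta_0^2+\zeta_1^2=1$ and gradients $\mathcal O(1/L)$, such that $\zeta_0=1$ for $r<L/6$ and $\zeta_0=0$ for $r>L/3$. They commute with $x$ and $y$ up to $\mathcal O(1/L)$. For $N=xy$ or $yx$ and a unit vector $v$, this gives $\|Nv\|^2=\sum_i\|N\zeta_iv\|^2+\mathcal O(1/L)$, which proves (\ref{bounds}).

Whenever $\|[x,y]\|<2$, the spectrum of $G$ avoids $-1$ and the principal logarithm exists. The commutator of the lifts is then $\pm e^{q(\log G)}$, and the sign is constant along any trace-norm continuous path of such pairs. We use the rotation homotopy familiar from $K$-theory. Double the one-particle space, keep $X\oplus1$ fixed, and rotate $Y\oplus1$ into the second copy through an angle $\vartheta\in[0,\pi/2]$. With $\lambda=\cos^2\vartheta$, the additive commutator of the two matrices is
\[
\begin{pmatrix}\lambda[x,y]&\sqrt{\lambda(1-\lambda)}\,xy\\-\sqrt{\lambda(1-\lambda)}\,yx&0\end{pmatrix}.
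\]
Its norm is at most that of the $2\times2$ matrix of block norms. By (\ref{bounds}) this is less than 2, since, with $\kappa=\|[x,y]\|$,
\[
2(2-\kappa\lambda)-9\lambda(1-\lambda)=(2-3\lambda)^2+(3-2\kappa)\lambda>0 .
\]
At $\vartheta=\pi/2$ the lifts are even operators on different copies. They commute, and the sign is $+$. Hence
\begin{equation}
\hat X^{-1}\hat Y^{-1}\hat X\hat Y=+\,e^{q(\log G)} . \label{sign}
\end{equation}

It remains to evaluate this operator. Split $I_1=\pm g_2g_1^T+I'$. By (\ref{G}),
\[
q(\log G)\approx\pm\tfrac\pi4\gamma_1\gamma_2+q(a),\qquad a=\log G_0+\tfrac\pi2(I'^T-I').
\]
Up to $\approx$, the matrix $a$ commutes with the covariance of the initial field and annihilates the zero modes. So $q(a)$ acts on the fusion space as the number $\frac12\tr P_ua$. The term $I'$ connects distant points and contributes $\approx0$, which leaves $\frac12\tr P\log G_0$.

This trace is given by the Helton-Howe formula \cite{hh}, and the branch can be followed directly. On $\ran P$ put $a_A=i\pi\eta T_{f_A}$, $a_B=i\pi\eta T_{f_B}$ and $G(t)=e^{-ta_A}e^{-a_B}e^{ta_A}e^{a_B}$. For $0\le t\le1$ we have $\|G(t)-1\|=\mathcal O(1/\ell)$, and
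\[
\frac{d}{dt}\tr\log G(t)=\tr(e^{-a_B}a_Ae^{a_B}-a_A)=-\pi^2\tr[T_{f_A},T_{f_B}]=\frac{i\pi\nu}{4}
\]
by (\ref{chern}). Together with (\ref{R}) and (\ref{sign}), this gives
\begin{equation}
R\approx e^{i\pi\nu/8}\exp\big(\pm\tfrac\pi4\gamma_1\gamma_2\big)\Pi . \label{junction}
\end{equation}

Finally, place the $n$ vortices on a line with spacing $L$. The counterclockwise exchange of neighbours $k$ and $k+1$ is isotopic to moving into the junction configuration, applying $R$, and moving back. By (\ref{move}), these motions take each zero mode to the zero mode of the same vortex, up to sign. We absorb the signs successively into $\gamma_2,\dots,\gamma_n$. We have proved the main result.

{\it For odd $\nu$, any even $n$, any admissible choice of the $F_e$, and any fixed braid scaled by $L$, the operator (\ref{rho}) differs in norm by $\mathcal O(e^{-\mu L})$ from the image of the braid in the representation}
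\begin{equation}
B_k=e^{i\pi\nu/8}\exp\big(\tfrac\pi4\gamma_k\gamma_{k+1}\big),\qquad k=1,\dots,n-1. \label{main}
\end{equation}
The constants depend on $H$, the $F_e$ and the braid, but not on $L$.

We can now match the eigenvalues to the fusion channels. For $n\ge4$, a neighbouring vortex that circles the pair $k,k+1$ gives
\[
B_{k\pm1}B_k^2B_{k\pm1}=i^{\nu}\gamma_k\gamma_{k+1}.
\]
Its hops commute with the operator that creates the pair, and without the pair its loop is contractible. So this matrix equals 1 in the channel $1$. Thus $\gamma_k\gamma_{k+1}=i^{-\nu}$ in the channel $1$ and $-i^{-\nu}$ in the channel $\psi$, and (\ref{main}) becomes
\begin{equation}
R^{\sigma\sigma}_1=(-1)^{(\nu^2-1)/8}e^{-i\pi\nu/8},\qquad
R^{\sigma\sigma}_\psi=(-1)^{(\nu^2-1)/8}e^{3i\pi\nu/8}.
\end{equation}
These are the values predicted by Kitaev for all eight nonabelian classes. For $\nu=1$ they are $e^{-i\pi/8}$ and $e^{3i\pi/8}$.

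For even $\nu$ there is no zero mode, and $\Pi$ projects on a single state, in whichever parity sector it lies. The construction of the movers used the zero mode only to adjust determinants. Now $\det O_e$ is fixed, but it is translation invariant, so two consecutive hops in the same direction have determinant $+1$. We therefore use double hops on the plaquette sublattice of spacing 2, with $L$ even. The matrices $s_AX$ and $s_BY$ then also have determinant $+1$, because each differs from a product of double hops by an orthogonal matrix that commutes, up to $\approx$, with a complex structure. The derivation of (\ref{junction}) is otherwise unchanged, with $I'=I_1$, and gives $B_k=e^{i\pi\nu/8}$.

\medskip
\noindent{\it Experimental implications }
The junction exchange consists of $6L$ hops (\ref{M}), each truncated to a disc of $N=\mathcal O(L^2)$ spins. A rotation of $N$ coordinates is a product of at most $N(N-1)/2$ plane rotations on the links of a spanning tree. Each of these is a gate $\exp(i\varphi\sigma_j^\alpha\sigma_k^\alpha)$. An error $\varepsilon$ requires $L=\mathcal O(\log(1/\varepsilon))$, and hence $\mathcal O(\log^5(1/\varepsilon))$ gates, not counting state preparation. No one-vortex phase has to be calibrated, since every hop is later run backwards.

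Suppose that the two exchanged vortices come from different pairs, each created in the channel $1$. Then $\langle\gamma_1\gamma_2\rangle=0$. An ancilla that controls the exchange measures
\begin{equation}
\langle R\rangle\approx e^{i\pi\nu/8}/\sqrt2 .
\end{equation}
The modulus shows that the state has changed within the fusion space, and the phase determines $\nu$ modulo 16. We have not estimated the constants in the error bound, so we make no claim about the smallest lattice on which this can be seen.

\medskip
\noindent{\it Conclusions }
We have constructed spin operators that create, move and fuse the vortices of gapped Kitaev-type honeycomb models. We proved that they braid according to (\ref{main}), phase included, and that the result does not depend on the local operators chosen for the hops. The proof relies on the free-fermion solution. It does not treat perturbations that destroy solvability, and it does not classify all superselection sectors of the model.

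\end{document}
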